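\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{indentfirst}
\usepackage[margin=1in]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Remark}{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\RID}{\boldsymbol{Q}}
\newcommand{\e}{\varepsilon}
\newcommand{\Rea}{\mathrm{Re}\,}
\newcommand{\Ima}{\mathrm{Im}\,}

\begin{document}

\title{Spectral functions of the class $\boldsymbol{Q}$ and the ridge inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The class $\RID$ of rational-infinitely (quasi-infinitely) divisible laws consists of the probability laws that have a L\'evy-type representation with a signed spectral measure. Not every signed measure occurs in such a representation, and the problem of deciding which ones do goes back to Cuppens and to Lindner, Pan and Sato. We solve it for all signed measures with bounded support: a measure occurs if and only if its exponent satisfies the ridge inequality up to a Gaussian term. We also find the least possible Gaussian variance up to an error that is logarithmic in the intensity of the measure, and this order is exact. Both results follow from a general theorem: a ridge function $e^K$, where $K$ is entire of exponential type, becomes a characteristic function after multiplication by a Gaussian one. No moment condition can replace the boundedness of the support. The criterion is made explicit for several types of measures. For three atoms it is a Diophantine condition on their positions.
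\end{abstract}

\textit{Keywords and phrases}: characteristic functions, rational-infinite divisibility, quasi-infinite divisibility, quasi-L\'evy measures, ridge functions, decomposition of probability laws.

\section{Introduction}

This paper deals with the question of when a L\'evy-type formula with a signed spectral measure defines a probability law.

We call a function $L:\R\setminus\{0\}\to\R$ \textit{admissible} if it is right-continuous, vanishes at $\pm\infty$, has bounded variation outside every neighbourhood of zero, and satisfies $\int \min\{x^2,1\}\,d|L|(x)<\infty$. Its \textit{spectrum} is the support of the measure $d|L|$. For $\gamma\in\R$, $\sigma^2\geqslant 0$ and an admissible $L$ we set
\begin{equation}\label{repr}
f(t)=\exp\biggl\{it\gamma-\frac{\sigma^2t^2}{2}+\int_{\R\setminus\{0\}}\bigl(e^{itx}-1-it\sin x\bigr)\,dL(x)\biggr\},\quad t\in\R.
\end{equation}
If $dL\geqslant0$, then $f$ is always a characteristic function, and by L\'evy's theorem these are exactly the characteristic functions of infinitely divisible laws (see \cite{Sato}). A distribution function $F$ belongs to the class $\RID$ if $F*F_2=F_1$ for some infinitely divisible $F_1$ and $F_2$. Equivalently, its characteristic function has the form \eqref{repr} with an admissible $L$, which need not be monotone. The triplet $(\gamma,\sigma^2,L)$ is then unique, and $L$ is called the \textit{spectral function} of $F$ (see \cite{LPS}).

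To describe the correspondence between laws and triplets, one has to solve two problems. The \textit{direct problem} starts from $F$ and asks whether $F\in\RID$. It was solved for lattice laws in \cite{LPS}, for discrete laws in \cite{AK} and \cite{Kh22}, and for mixtures of discrete and absolutely continuous laws in \cite{Berger} and \cite{BK}. Khartov \cite{KhSing} allowed, in addition, a continuous singular part dominated by the discrete one, and showed that $L$ may then have a singular part too. Further results are in \cite{BL} and \cite{KhGen}. In all these works the law is given, so its positivity is not in question.

The \textit{inverse problem} starts from a triplet and asks whether \eqref{repr} is a characteristic function. Lindner, Pan and Sato state it in the introduction of \cite{LPS}, describe it as difficult and leave it unanswered. They note that a closely related question for finite measures was posed by Cuppens \cite[Section~5]{Cuppens}. Because of this problem, the literature distinguishes between ``quasi-L\'evy type measures'' and ``quasi-L\'evy measures'' (see \cite{LPS} and \cite{BKL}). Accordingly, we call an admissible $L$ \textit{realizable} if it is the spectral function of some $F\in\RID$.

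The known results on the inverse problem are of two kinds. Necessary conditions come from the bound $|f|\leqslant1$ (see \cite[Lemma~2.8]{LPS}) and from theorems on Linnik's class $I_0$. For instance, $L$ is not realizable if the positive part of $dL$ is one atom and the negative part is non-zero (see \cite[Example~2.9]{LPS}). Sufficient conditions were found by L\'evy \cite{Levy}, Cram\'er \cite{Cramer} and Linnik (see \cite{Linnik} and \cite{LO}) in order to construct components of infinitely divisible laws. They concern special configurations, typically with a small negative part.

We prove a necessary and sufficient condition for the realizability of an arbitrary $L$ with bounded spectrum. The type of $L$ and the size of its negative part are not restricted, and the variation near zero may be infinite. The condition is the ridge inequality. This inequality is the basic \textit{necessary} property of entire characteristic functions, and in general it is not sufficient. We show that, for functions $e^K$ with $K$ of exponential type, a Gaussian factor closes the gap, and that for any faster growth of $K$ it does not. The nearest analogue known to us concerns polynomials: for a real polynomial $P$ whose two first and two last coefficients are positive, the strict inequality $|P(z)|<P(|z|)$ off $[0,\infty)$ makes the coefficients of all large powers of $P$ positive (see \cite{DeAngelis} and \cite{BE}). In our setting there are infinitely many competing saddle points, and the ridge inequality may become an equality at any of them. We do not compute the least Gaussian variance exactly, and we treat unbounded spectra only in a special case (Proposition~\ref{pr_unb}).

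The results are stated in Section~2. Section~3 collects the auxiliary statements, and Section~4 contains the proofs.

Throughout, $z=s+it$ with $s,t\in\R$. An entire function $K$ has \textit{exponential type at most $b$} if $|K(z)|\leqslant C_\e e^{(b+\e)|z|}$ for every $\e>0$. We write $\|x\|$ for the distance from $x\in\R$ to $\Z$. The letters $c$ and $C$ denote positive constants, which may change from line to line.

\section{Criteria for spectral functions of the class $\RID$}

The shift $\gamma$ plays no role in the inverse problem. For a fixed $L$, the values of $\sigma^2\geqslant 0$ for which \eqref{repr} is a characteristic function form a closed half-line or the empty set. We denote the least of them by $\sigma_*^2(L)$, and put $\sigma_*^2(L)=\infty$ if there are none. Thus $L$ is realizable if and only if $\sigma_*^2(L)<\infty$.

If $L$ has a bounded spectrum, or more generally all exponential moments, we define
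\[
U_L(s,t):=\int_{\R\setminus\{0\}} e^{sx}(1-\cos tx)\,dL(x),\qquad
\rho(L):=\inf\Bigl\{\rho\geqslant 0:\ U_L(s,t)+\frac{\rho t^2}{2}\geqslant 0\ \text{ for all } s,t\in\R\Bigr\},
\]
with $\inf\varnothing=\infty$. The following theorem is our main result.

\begin{Theorem}\label{th_main}
Let $L$ be an admissible function with spectrum in $[-b,b]$, $b>0$. Then the following statements are equivalent:
\begin{enumerate}
\item[$(i)$] $L$ is realizable,
\item[$(ii)$] $\rho(L)<\infty$,
\item[$(iii)$] $\tau L$ is realizable for every $\tau>0$.
\end{enumerate}
If they hold, then there is a constant $C=C(L,b)$ such that
\begin{equation}\label{two_sided}
\tau\rho(L)\leqslant \sigma_*^2(\tau L)\leqslant \tau\rho(L)+16\,b^2\ln(1+\tau)+C\quad\text{for all}\quad \tau>0.
\end{equation}
\end{Theorem}

So the realizable functions with bounded spectrum form a convex cone, which is given by an explicit family of linear inequalities. Estimate \eqref{two_sided} also settles the inverse problem for large multiples of a whole triplet, apart from one critical value of $\sigma^2$.

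\begin{Remark}\label{rem_powers}
Let $L$ have a bounded spectrum, and let $f^\tau$ denote the function \eqref{repr} with the triplet $(\tau\gamma,\tau\sigma^2,\tau L)$. If $\sigma^2>\rho(L)$, then $f^\tau$ is a characteristic function for all sufficiently large real $\tau$. If $\sigma^2<\rho(L)$, then $f^\tau$ is not a characteristic function for any $\tau>0$.
\end{Remark}

We deduce Theorem~\ref{th_main} from a statement in which no spectral function is assumed to exist.

\begin{Theorem}\label{th_ridge}
Let $K$ be an entire function of exponential type at most $b$, $b>0$, which is real on $\R$ and satisfies $K(0)=0$ and the ridge inequality
\begin{equation}\label{ridge}
\Rea K(s+it)\leqslant K(s)\quad\text{for all}\quad s,t\in\R.
\end{equation}
Then there is a constant $C=C(K,b)$ such that for all $\tau>0$ and $a\geqslant 16\,b^2\ln(1+\tau)+C$ the function
\[
t\mapsto\exp\bigl\{\tau K(it)-at^2/2\bigr\},\quad t\in\R,
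\]
is the characteristic function of a probability law with an everywhere positive density.
\end{Theorem}

By the theorem of Marcinkiewicz and Ostrovskii (see \cite{LO} and \cite{EF}), a function $K$ of exponential type zero that satisfies \eqref{ridge} is a polynomial of degree at most two. Inequality \eqref{ridge} is necessary for $e^{K(it)}$ to be a characteristic function. Hence Theorem~\ref{th_ridge} describes, up to Gaussian factors, all zero-free entire characteristic functions of the next class of growth.

We now make condition $(ii)$ explicit. Suppose that the spectrum of $L$ is bounded from above, and consider the condition
\[
(R_+):\qquad U_L^+(s,t):=\int_{(0,\infty)} e^{sx}(1-\cos tx)\,dL(x)\geqslant -Ct^2\quad\text{for some $C$ and all } s\geqslant0,\ t\in\R.
\]
Let $(R_-)$ be the same condition for the reflection of $dL$. Since $1-\cos tx\leqslant t^2x^2/2$, it suffices to check $(R_+)$ for large $s$. For the same reason, if the spectrum is bounded, then $\rho(L)<\infty$ if and only if $(R_+)$ and $(R_-)$ both hold. So the two half-lines do not interact, and we state most results for the positive one.

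\begin{Proposition}\label{pr_end}
Let the spectrum of $L$ be bounded from above, and let $x_0>0$.

$a)$ If $dL$ is non-negative on $(x_0,\infty)$ and has a non-zero absolutely continuous part there, then $(R_+)$ holds.

$b)$ If $dL$ is non-positive and non-zero on $(x_0,\infty)$, then $(R_+)$ fails.
\end{Proposition}

\noindent\textbf{Example 1.} Take any admissible $L_1$ with spectrum in $[-1,1]$. It may be continuous singular, or decreasing with infinite variation. Add to $dL_1$ the measure with density $\e$ on $\{1<|x|<1+\e\}$. By Theorem~\ref{th_main} and Proposition~\ref{pr_end}, the sum is realizable for every $\e>0$. In particular, every finite continuous singular signed measure with bounded support is the singular part of the spectral measure of some $F\in\RID$.\quad$\Box$\\

The criterion extends to unbounded spectra if the tails are non-negative and absolutely continuous.

\begin{Proposition}\label{pr_unb}
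Let $L$ be admissible, and let $dL$ be non-negative and absolutely continuous outside some bounded interval. Then $L$ is realizable if and only if both of the following hold: $(R_+)$ is satisfied or the spectrum is unbounded from above; $(R_-)$ is satisfied or the spectrum is unbounded from below.
\end{Proposition}

For discrete $L$ the answer is arithmetic. A divisibility condition of the following kind first appeared in L\'evy's study \cite{Levy} of exponentials of polynomials.

\begin{Proposition}\label{pr_lattice}
Let the spectrum of $L$ be a finite subset of a lattice $h\Z$. Then $(R_+)$ holds if and only if every point $y>0$ at which $L$ has a negative jump is an integer linear combination of the points of the spectrum that are greater than $y$.
\end{Proposition}

The simplest case not excluded by \cite[Example~2.9]{LPS} is that of two positive atoms and one negative atom. Linnik showed that, when the ratio of the positive atoms is not an integer, a small negative atom can be placed at a suitably chosen point (see \cite{Linnik} and \cite{LO}). The next statement finds all possible points between zero and the positive atoms. The masses turn out to be irrelevant.

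\begin{Proposition}\label{pr_three}
Let $0<\eta<\xi<1$, and let $dL$ consist of positive atoms at $1$ and $\xi$ and a negative atom at $\eta$. Then $L$ is realizable if and only if, for some $C$,
\begin{equation}\label{dioph}
\|n\eta\|^{\xi}\leqslant C\,n^{\xi-\eta}\,\|n\xi\|^{\eta}\quad\text{for all}\quad n\in\N.
\end{equation}
In particular, for almost every pair $(\xi,\eta)$ the function $L$ is realizable if and only if $\eta<\xi/2$.
\end{Proposition}

We next show that Theorem~\ref{th_main} is sharp in two respects. First, the logarithm in \eqref{two_sided} is needed.

\begin{Proposition}\label{pr_log}
Let $L_0$ have the jump $-1$ at the points $\pm1$, the jump $2$ at $\pm2$, the jump $1$ at $\pm3$, and no other variation. Then $\rho(L_0)=0$, but $\sigma_*^2(\tau L_0)\geqslant \frac{1}{56}\ln\tau-1$ for all $\tau\geqslant16$.
\end{Proposition}

Second, no condition on the decay of the tails can replace the boundedness of the spectrum.

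\begin{Theorem}\label{th_sharp}
For every function $w:[1,\infty)\to[0,\infty)$ there is a discrete admissible $L$ with spectrum in $[1,\infty)$ and all exponential moments such that $\int w\,d|L|<\infty$ and $\rho(L)=0$, but $L$ is not realizable.
\end{Theorem}

Let $\omega(r)\geqslant0$ tend to infinity arbitrarily slowly, and take $w(x):=\sup_{r\geqslant1}e^{r(x-\omega(r))}$. Then $K(z):=\int(e^{zx}-1)\,dL(x)$ satisfies \eqref{ridge} and $\max_{|z|=r}|K(z)|\leqslant Ce^{r\omega(r)}$ for $r\geqslant1$. So exponential type is the exact limit of validity of Theorem~\ref{th_ridge}.

Finally, we return to the decomposition problem of \cite{LPS} (Open Question~8.4). Khartov \cite{KhDec} showed that an infinitely divisible law may have components outside $\RID$. The law in his example has no finite first moment. Theorem~\ref{th_ridge} gives an example with bounded spectrum.\\

\noindent\textbf{Example 2.} Let $K_\pm(z):=\int_0^3(e^{zx}-1)\,dx\pm ze^z$. We have
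\[
K_\pm(s)-\Rea K_\pm(s+it)=\int_0^3e^{sx}(1-\cos tx)\,dx\pm e^s\bigl(s(1-\cos t)+t\sin t\bigr).
\]
The integral is non-negative, and for $s\geqslant0$ it is at least $c\,e^{5s/2}\min\{t^2,1\}$. The modulus of the second term is at most $e^s(|s|+1)t^2$, and for $s\geqslant0$ it is also at most $2se^s+e^{2s}+t^2$. We use the second bound when $s$ is large and $|t|>1$, and the first one otherwise. This shows that $K_\pm(z)+\rho z^2/2$ satisfies \eqref{ridge} for some $\rho$. By Theorem~\ref{th_ridge}, for large $\sigma^2$ both functions
\[
f_\pm(t):=\exp\biggl\{-\frac{\sigma^2t^2}{2}+\int_0^3(e^{itx}-1)\,dx\pm ite^{it}\biggr\}
\]
are characteristic functions. Their product is infinitely divisible, with spectrum $[0,3]$. For any $f$ of the form \eqref{repr}, the second difference of $\ln|f|$ with step $\pi$ is bounded on $\R$. For $f_\pm$ it equals $\pm4t\sin t+O(1)$. Hence neither component belongs to $\RID$.\quad$\Box$

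\section{Auxiliary theorems and lemmata}

We use two classical facts. For the first one see \cite[Section~7.1]{Lukacs}.

\begin{Theorem}\label{th_analytic}
Let $\Psi$ be entire, and let $t\mapsto\Psi(it)$ be the characteristic function of $F$. Then $\Psi(z)=\int e^{zx}dF(x)$ for all $z\in\CC$. In particular, $t\mapsto\Psi(s+it)/\Psi(s)$ is a characteristic function for every $s\in\R$.
\end{Theorem}

The second one is the Phragm\'en--Lindel\"of principle. It follows from the minimum principle after adding $\e\cosh(\lambda's)\cos\lambda'(t-c/2)$ with $\lambda<\lambda'<\pi/c$.

\begin{Theorem}\label{th_PL}
Let $\Pi$ be $\R\times[0,c]$ or $[0,\infty)\times[0,c]$. Let $h$ be continuous on $\Pi$, harmonic inside and non-negative on the boundary. If $h(s,t)\geqslant-Ce^{\lambda|s|}$ with some $0\leqslant\lambda<\pi/c$, then $h\geqslant0$ on $\Pi$.
\end{Theorem}

In Lemmata~\ref{lm_local}--\ref{lm_outer} the function $K\not\equiv0$ satisfies the assumptions of Theorem~\ref{th_ridge} with $b=1$. We put $\kappa:=1.04$, so that $1<\kappa<\pi/3$, and fix $A$ such that $|K(z)|$ and $|K''(z)|$ do not exceed $Ae^{\kappa|z|}$. We write
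\[
u(s,t):=K(s)-\Rea K(s+it).
\]
This function is non-negative and even in $t$.

The first lemma controls $K$ near the real axis. The reflection argument in its proof is that of Eremenko and Fryntov \cite[Lemma~1]{EF}, who simplified and extended a result of Michelen and Sahasrabudhe \cite{MS}. The coefficient estimate is the classical one for typically real functions \cite{Rog}.

\begin{Lemma}\label{lm_local}
For all $s\in\R$ we have $K''(s)\geqslant0$ and
\begin{equation}\label{taylor}
\Bigl|K(s+it)-K(s)-itK'(s)+\tfrac12K''(s)t^2\Bigr|\leqslant\tfrac13K''(s)|t|^3,\quad |t|\leqslant\tfrac14.
\end{equation}
In particular, $u(s,\tfrac14)\geqslant K''(s)/40$.
\end{Lemma}

\begin{Lemma}\label{lm_growth}
For all $s,t\in\R$ we have $|K(s+it)|\leqslant5A(1+|t|)\exp\bigl\{\kappa|s|+4\sqrt{1+|t|}\bigr\}$.
\end{Lemma}

The next lemma is the key step. The function $e^{-\tau u(s,\cdot)}$ may have other peaks as high as the one at $t=0$. The lemma says that, when $K''(s)$ is large, they are not much wider than that peak. Its proof uses the idea of Wiman--Valiron theory (see \cite{Hayman}), applied on vertical lines.

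\begin{Lemma}\label{lm_outer}
There are constants $M$ and $C_0$ with the following property. If $K''(s)\geqslant M$, then $|s|\geqslant1$ and
\[
\int_\Delta e^{-\tau u(s,t)}\,dt\leqslant\frac{C_0}{\sqrt{\tau K''(s)}}
\]
for every $\tau>0$ and every interval $\Delta\subset\bigl[\tfrac14,\sqrt{|s|}\,\bigr]$ of length at most $1$.
\end{Lemma}

The last lemma is a well-known inequality, which goes back to Wiener (see \cite{Shapiro}).

\begin{Lemma}\label{lm_wiener}
For every characteristic function $\varphi$, every $t_0\in\R$ and every $\delta>0$,
\[
\int_{|t|\leqslant\delta/2}|\varphi(t_0+t)|^2dt\leqslant2\int_{|t|\leqslant\delta}|\varphi(t)|^2dt.
\]
\end{Lemma}

\section{Proofs}

\textbf{Proof of Lemma \ref{lm_local}.} For $c>0$ we consider the harmonic function
\begin{equation}\label{def_h}
h_c(s,t):=\Rea K(s+it)-\Rea K\bigl(s+i(2c-t)\bigr)=u(s,2c-t)-u(s,t).
\end{equation}
We have $h_c(s,0)=u(s,2c)\geqslant0$ and $h_c(s,c)=0$. Let $c<3$. Then $\kappa<\pi/c$, and Theorem~\ref{th_PL} gives $h_c\geqslant0$ for $0\leqslant t\leqslant c$. Hence $0\geqslant\partial_th_c(s,c)=-2\,\Ima K'(s+ic)$. Thus $\Ima K'(z)\geqslant0$ for $0<\Ima z<3$.

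Fix $s$ and write $K'(s+\zeta)=\sum_{n\geqslant0}a_n\zeta^n$. The coefficients are real, so
\[
a_nr^n=\frac2\pi\int_0^\pi\Ima K'(s+re^{i\theta})\sin n\theta\,d\theta,\quad n\geqslant1,\quad 0<r<3.
\]
Since $|\sin n\theta|\leqslant n\sin\theta$ on $[0,\pi]$, we get $a_1=K''(s)\geqslant0$ and $|a_n|\leqslant n3^{1-n}K''(s)$. Therefore, for $|\zeta|\leqslant1/4$,
\[
|K'''(s+\zeta)|\leqslant\frac{K''(s)}3\sum_{n\geqslant2}n^2(n-1)12^{2-n}=\frac{K''(s)}{3}\cdot\frac{4+2/12}{(1-1/12)^4}\leqslant2K''(s).
\]
Taylor's formula gives \eqref{taylor}. Finally, $u(s,\frac14)\geqslant(\frac1{32}-\frac1{192})K''(s)\geqslant K''(s)/40$.\quad$\Box$\\

\textbf{Proof of Lemma \ref{lm_growth}.} Fix $s\in\R$ and $R\geqslant1$, and put $B:=Ae^{\kappa(|s|+R)}$. By \eqref{ridge}, the harmonic function $B-\Rea K$ is non-negative in the strip $|\Rea z-s|\leqslant R$. Let $y(t):=B-\Rea K(s+it)$. Harnack's gradient estimate in discs of radius $R$ gives
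\[
|y'(t)|\leqslant|K'(s+it)|\leqslant2y(t)/R.
\]
Since $y(0)\leqslant2B$, for $|t|\leqslant R^2$ we get $y(t)\leqslant2Be^{2R}$ and $|K'(s+it)|\leqslant4Be^{2R}$. Hence $|K(s+it)|\leqslant5R^2Be^{2R}$ for these $t$. It remains to take $R^2=1+|t|$.\quad$\Box$\\

\textbf{Proof of Lemma \ref{lm_outer}.} The function $K(-z)$ satisfies the same assumptions, and $K''$ is bounded on bounded intervals. So, by taking $M$ large, we may assume that $s$ is positive and as large as we wish.

In the half-plane $\Rea z\geqslant0$ we introduce the weight $W(z):=\exp\{(1+z)^{2/3}\}$. We have $|W(z)|\geqslant\exp\{\frac12|1+z|^{2/3}\}$. The function $t\mapsto\Rea(1+s+it)^{2/3}$ is even, increases for $t\geqslant0$, and its second derivative is at most $\frac29(1+s)^{-4/3}$ in modulus. Hence
\begin{equation}\label{weight}
|W(s+it)|\geqslant W(s)\quad\text{for all } t,\qquad |W(s+it)|\leqslant2W(s)\quad\text{for } |t|\leqslant\sqrt s.
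\end{equation}
Let
\[
m(s):=\sup_{t\in\R}\biggl|\frac{K(s+it)}{W(s+it)}\biggr|,\quad s\geqslant0.
\]
By Lemma~\ref{lm_growth}, $0<m(s)\leqslant Ce^{\kappa s}$. By the three lines theorem, $\ln m$ is convex. So its slope increases to a finite limit $\beta$ as $s\to\infty$. We consider two cases.

\textit{Case $\beta\leqslant0$.} Here $m(s)\leqslant m(0)$, so $|K(z)|\leqslant m(0)\exp\{|1+z|^{2/3}\}$ for $\Rea z\geqslant0$. Take any $c>0$, put $\lambda:=\pi/(2c)$, and consider the harmonic function
\[
h_c(s,t)+3Ae^{2\kappa c}e^{-\lambda s}\cos\lambda(t-c/2)
\]
in the half-strip $[0,\infty)\times[0,c]$, where $h_c$ is given by \eqref{def_h}. It is non-negative on the boundary, because $|h_c(0,t)|\leqslant2Ae^{2\kappa c}$ and the cosine is at least $1/\sqrt2$. It is $O(e^{\e s})$ for every $\e>0$. By Theorem~\ref{th_PL},
\[
h_c(s,t)\geqslant-3A\exp\Bigl\{2\kappa c-\frac{\pi s}{2c}\Bigr\},\quad s\geqslant0,\quad0\leqslant t\leqslant c.
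\]
Now let $s\geqslant1$ and $\frac14\leqslant t\leqslant\sqrt s$, and choose $c:=\frac12(t+\frac14)$. Then $\frac14\leqslant c\leqslant\frac58\sqrt s$, so the last exponent is negative. Thus
\[
u(s,t)-u(s,\tfrac14)=h_c(s,\tfrac14)\geqslant-3A.
\]
By Lemma~\ref{lm_local}, $u(s,t)\geqslant K''(s)/80$ whenever $K''(s)\geqslant240A$. Since $e^{-x}\leqslant x^{-1/2}$ for $x>0$, the assertion follows.

\textit{Case $\beta>0$.} We write $K=GV$ with $V(z):=e^{\beta z}W(z)$, and put
\[
g(s):=\sup_{t\in\R}|G(s+it)|=m(s)e^{-\beta s}.
\]
Below, all symbols $o(\cdot)$ refer to $s\to\infty$ and are uniform in $t$. The slope of $\ln g$ increases to zero. Hence $g$ is non-increasing, and $g(s-R)/g(s)\to1$ for every fixed $R$. Cauchy's estimates give $|G^{(j)}(s+it)|\leqslant j!\,R^{-j}g(s-R)$ for $s>R$. As $R$ is arbitrary,
\[
G^{(j)}(s+it)=o(g(s)),\quad j=1,2.
\]
Also $V^{(j)}/V=\beta^j+o(1)$ for $j=1,2$. Therefore
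\begin{equation}\label{WV}
K^{(j)}(s+it)=\beta^jK(s+it)+o\bigl(g(s)|V(s+it)|\bigr),\quad j=1,2.
\end{equation}

We use the ridge inequality to compare the error term with $K(s)$. Choose $t_0=t_0(s)$ such that $|G(s+it_0)|\geqslant0.9\,g(s)$. The estimates for $G'$ and $V'/V$ show that, for $t_0\leqslant t\leqslant t_0+2\pi/\beta$,
\[
K(s+it)=K(s+it_0)\,e^{i\beta(t-t_0)}(1+o(1)).
\]
For some $t_1$ in this interval, the number $K(s+it_0)e^{i\beta(t_1-t_0)}$ is positive. By \eqref{ridge} and \eqref{weight}, for large $s$,
\[
K(s)\geqslant\Rea K(s+it_1)\geqslant\tfrac12\,g(s)|V(s+it_0)|\geqslant\tfrac12\,g(s)V(s).
\]
By \eqref{weight} again, $|K(s+it)|\leqslant g(s)|V(s+it)|\leqslant4K(s)$ for $|t|\leqslant\sqrt s$. So for these $t$ the error in \eqref{WV} is $o(K(s))$. We have $\partial_tu=\Ima K'$ and $\partial_t^2u=\Rea K''$. Hence, for large $s$ and $|t|\leqslant\sqrt s$,
\begin{equation}\label{u_der}
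K''(s)\leqslant2\beta^2K(s),\qquad|\partial_tu|\leqslant5\beta K(s),\qquad\partial_t^2u\geqslant\beta^2\bigl(\tfrac34K(s)-u\bigr).
\end{equation}

We split $\Delta$ into $\lceil20\beta\rceil$ closed intervals of equal length. On each of them the oscillation of $u(s,\cdot)$ is at most $K(s)/4$. So either $u\geqslant K(s)/4$ on the whole interval, or $u\leqslant K(s)/2$ on the whole interval. In the first case the integral of $e^{-\tau u}$ over it is at most $2/\sqrt{\tau K(s)}$. In the second case $\partial_t^2u\geqslant\beta^2K(s)/4$ there. If $t_*$ is the minimum point of $u(s,\cdot)$ on the interval, then $u(s,t_*)\geqslant0$ implies
\[
u(s,t)\geqslant\tfrac18\beta^2K(s)(t-t_*)^2,
\]
and the integral is at most $\sqrt{8\pi/(\tau\beta^2K(s))}$. We add these bounds and apply the first inequality of \eqref{u_der}.\quad$\Box$\\

\textbf{Proof of Lemma \ref{lm_wiener}.} The function $|\varphi|^2$ is the characteristic function of some distribution function $H$. The Fourier transform $\widehat\Lambda$ of $\Lambda(t):=\max\{0,1-|t|/\delta\}$ is non-negative. Hence
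\[
\int|\varphi(t_0+t)|^2\Lambda(t)\,dt=\int e^{it_0x}\widehat\Lambda(x)\,dH(x)\leqslant\int\widehat\Lambda(x)\,dH(x)=\int|\varphi(t)|^2\Lambda(t)\,dt.
\]
It remains to note that $\Lambda\leqslant1$, and $\Lambda(t)\geqslant1/2$ for $|t|\leqslant\delta/2$.\quad$\Box$\\

\textbf{Proof of Theorem \ref{th_ridge}.} We use the saddle point method, as Linnik did in his constructions. The case $K\equiv0$ is trivial. Replacing $K(z)$ by $K(z/b)$, we may assume that $b=1$. Let $a\geqslant16\ln(1+\tau)+C$, where $C\geqslant256$ will be chosen at the end. Then
\begin{equation}\label{a_tau}
\sqrt\tau\,e^{-a/32}\leqslant1.
\end{equation}
Put $\Phi(z):=\tau K(z)+az^2/2$. By \eqref{ridge}, $|e^{\Phi(s+it)}|\leqslant e^{\Phi(s)-at^2/2}$. So we can define a real continuous function $p$ and shift the line of integration:
\[
p(x):=\frac1{2\pi}\int_\R e^{\Phi(it)-itx}dt=\frac{e^{\Phi(s)-sx}}{2\pi}\int_\R e^{\Phi(s+it)-\Phi(s)-itx}dt,\quad s,x\in\R.
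\]
Taking $s=\pm1$, we see that $p(x)=O(e^{-|x|})$. Hence $e^{\Phi(it)}$ is the Fourier transform of $p$, and $\int p(x)\,dx=1$. We only have to prove that $p>0$.

Fix $x$. Since $\Phi''\geqslant a$ on $\R$, there is a real $s$ with $\Phi'(s)=x$. Let $B>0$ be defined by $B^2:=\Phi''(s)=\tau K''(s)+a$, so that $B\geqslant16$. We write the last integral as $I_1+I_2$, where $I_1$ is taken over $|t|\leqslant1/4$ and $I_2$ over $|t|>1/4$.

By Lemma~\ref{lm_local}, the integrand of $I_1$ equals $\exp\{-B^2t^2/2+E(t)\}$ with $|E(t)|\leqslant B^2|t|^3/3\leqslant B^2t^2/12$. Since $|e^E-1|\leqslant|E|e^{|E|}$,
\[
\biggl|I_1-\int_{|t|\leqslant1/4}e^{-B^2t^2/2}dt\biggr|\leqslant\frac{B^2}3\int_\R|t|^3e^{-5B^2t^2/12}dt=\frac{48}{25B^2}.
\]
Therefore
\begin{equation}\label{I1}
B\,\Rea I_1\geqslant\int_{-4}^4e^{-y^2/2}dy-\frac18>2.
\end{equation}

Next,
\[
|I_2|\leqslant J:=\int_{|t|>1/4}e^{-\tau u(s,t)-at^2/2}dt,\qquad B\leqslant\sqrt a+\sqrt{\tau K''(s)}.
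\]
We will use the bound $\int_{|t|>T}e^{-at^2/2}dt\leqslant\frac2{aT}e^{-aT^2/2}$. Since $u\geqslant0$, it gives $J\leqslant\frac8ae^{-a/32}$. So $\sqrt a\,J\leqslant8/\sqrt a$. If $K''(s)<M$, where $M$ is from Lemma~\ref{lm_outer}, then \eqref{a_tau} gives $\sqrt{\tau K''(s)}\,J\leqslant8\sqrt M/a$.

Now let $K''(s)\geqslant M$, so that $|s|\geqslant1$. We cover $[\frac14,\sqrt{|s|}\,]$ by the intervals $[k+\frac14,k+\frac54]$, $k\geqslant0$, apply Lemma~\ref{lm_outer} on each of them, and use $K''(s)\leqslant Ae^{\kappa|s|}$ for $|t|>\sqrt{|s|}$. This yields
\[
\sqrt{\tau K''(s)}\,J\leqslant2C_0\sum_{k\geqslant0}e^{-a(k+1/4)^2/2}+\frac{2\sqrt{\tau A}}{a}\,e^{(\kappa-a)|s|/2}\leqslant4C_0e^{-a/32}+\frac{2\sqrt A}a,
\]
where we used $(\kappa-a)|s|/2\leqslant-a/32$ and \eqref{a_tau}. In both cases
\[
B|I_2|\leqslant\frac8{\sqrt a}+\frac{8\sqrt M+2\sqrt A}{a}+4C_0e^{-a/32}.
\]
The right-hand side does not depend on $x$ or $\tau$, and it is less than $1$ if $C$ is large enough. Together with \eqref{I1}, this gives $p(x)>0$.\quad$\Box$\\

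\textbf{Proof of Theorem \ref{th_main}.} The function
\[
K_L(z):=\int_{\R\setminus\{0\}}\bigl(e^{zx}-1-z\sin x\bigr)\,dL(x)
\]
is entire, real on $\R$, vanishes at zero, and satisfies $|K_L(z)|\leqslant C(1+|z|^2)e^{b|z|}$. Moreover, $K_L(s)-\Rea K_L(s+it)=U_L(s,t)$. The function \eqref{repr} equals $\Psi(it)$ with $\Psi(z)=\exp\{\gamma z+\sigma^2z^2/2+K_L(z)\}$, and
\begin{equation}\label{tilt}
\biggl|\frac{\Psi(s+it)}{\Psi(s)}\biggr|=\exp\Bigl\{-U_L(s,t)-\frac{\sigma^2t^2}2\Bigr\}.
\end{equation}
If \eqref{repr} is a characteristic function, then \eqref{tilt} does not exceed $1$ by Theorem~\ref{th_analytic}, so $\rho(L)\leqslant\sigma^2$. This proves $(i)\Rightarrow(ii)$. Since $\rho(\tau L)=\tau\rho(L)$, it also proves the lower bound in \eqref{two_sided}.

If $(ii)$ holds, then $K(z):=K_L(z)+\rho(L)z^2/2$ satisfies the assumptions of Theorem~\ref{th_ridge}. That theorem gives the upper bound in \eqref{two_sided}, and hence $(iii)$. The implication $(iii)\Rightarrow(i)$ is trivial.\quad$\Box$\\

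\textbf{Proof of Proposition \ref{pr_end}.} $a)$ Choose $x_1>x_0$ such that the absolutely continuous part $\nu$ of $dL$ on $(x_1,\infty)$ is non-zero. The function $t\mapsto\int(1-\cos tx)\,d\nu(x)$ is continuous, positive for $t\ne0$, of exact order $t^2$ at zero, and has a positive limit at infinity. So it is at least $c\min\{t^2,1\}$. Let $s\geqslant1/x_0$. We split the integral over $(0,x_0]$ at the point $1/s$, and note that the variation of $L$ on $(1/s,x_0]$ is at most $Cs^2$. We obtain
\[
U_L^+(s,t)\geqslant\bigl(c\,e^{sx_1}-Cs^2e^{sx_0}\bigr)\min\{t^2,1\}-Ct^2.
\]
The expression in brackets is positive for large $s$, which gives $(R_+)$.

$b)$ Dividing $(R_+)$ by $t^2$ and letting $t\to0$, we would get that $\int_{(0,\infty)}x^2e^{sx}dL(x)$ is bounded from below for $s\geqslant0$. But this integral is at most $Ce^{sx_0}-c\,e^{sx_1}$ for some $x_1>x_0$.\quad$\Box$\\

\textbf{Proof of Proposition \ref{pr_unb}.} Suppose that the conditions hold. Restrict $dL$ to $[-r,r]$ with a large $r$. On a half-line where the spectrum is bounded nothing changes. On a half-line where it is unbounded, the restriction satisfies $(R_+)$ or $(R_-)$, respectively, by Proposition~\ref{pr_end}. So the restriction is realizable by Theorem~\ref{th_main}. The removed part is non-negative and corresponds to an infinitely divisible law. The convolution of the two laws has the spectral function $L$.

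Conversely, let $L$ be the spectral function of $F$, and let its spectrum be bounded from above. Then $F*F_2=F_1$, where the L\'evy measures of $F_1$ and $F_2$ are the positive and the negative parts of $dL$. By \cite[Theorem~25.17]{Sato}, the transforms $\int e^{zx}dF_j(x)$ converge for $\Rea z\geqslant0$ and are given there by L\'evy's formula. By Fubini's theorem, $\int e^{zx}dF(x)$ converges there too and equals their ratio. Hence $U_L(s,t)+\sigma^2t^2/2\geqslant0$ for $s\geqslant0$. For $s\geqslant1$ the negative half-line contributes to $U_L$ at most $t^2\int_{(-\infty,0)}x^2e^x\,d|L|(x)$ in modulus. This gives $(R_+)$. The argument for $(R_-)$ is symmetric.\quad$\Box$\\

\textbf{Proof of Proposition \ref{pr_lattice}.} Suppose that $L$ has a negative jump at $y>0$, and that $y$ is not in the group generated by the greater points of the spectrum. This group is cyclic, so there is $t$ such that $\cos tx=1$ for all these points $x$ and $\cos ty\ne1$. Then $U_L^+(s,t)\to-\infty$ as $s\to\infty$.

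Conversely, let the condition hold. By downward induction, each $y>0$ with a negative jump is an integer combination $\sum_jn_jx_j$ of points $x_j>y$ with positive jumps. Since $|\sin(ty/2)|\leqslant\sum_j|n_j||\sin(tx_j/2)|$, we have $1-\cos ty\leqslant C\sum_j(1-\cos tx_j)$. As $e^{sy}=o(e^{sx_j})$, it follows that $U_L^+(s,t)\geqslant0$ for all large $s$ and all $t$.\quad$\Box$\\

\textbf{Proof of Proposition \ref{pr_three}.} By Theorem~\ref{th_main}, realizability is equivalent to $(R_+)$. Recall that $8\|x\|^2\leqslant1-\cos2\pi x\leqslant2\pi^2\|x\|^2$. We claim that $(R_+)$ is equivalent to
\begin{equation}\label{three}
e^{s\eta}\|n\eta\|^2\leqslant C\bigl(e^{s\xi}\|n\xi\|^2+n^2\bigr)\quad\text{for all}\quad s\in\R,\ n\in\N.
\end{equation}
For $s<0$ this inequality is trivial, and for $s\geqslant0$ it follows from $(R_+)$ with $t=2\pi n$.

Conversely, assume \eqref{three}. Replacing $s$ by $s-s_0$ with a large $s_0$, we get for every $\e>0$
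\[
e^{s\eta}\|n\eta\|^2\leqslant\e\,e^{s\xi}\|n\xi\|^2+C_\e n^2.
\]
Let $t=2\pi\theta\geqslant0$, and let $n\geqslant0$ be an integer nearest to $\theta$. Then $n\leqslant2\theta$, $\|\theta\eta\|\leqslant\|n\eta\|+\|\theta\|$ and $\|n\xi\|\leqslant\|\theta\xi\|+\|\theta\|$. Hence
\[
e^{s\eta}\|\theta\eta\|^2\leqslant4\e\,e^{s\xi}\|\theta\xi\|^2+\bigl(4\e\,e^{s\xi}+2e^{s\eta}\bigr)\|\theta\|^2+8C_\e\theta^2.
\]
For small $\e$ and large $s$, the first two terms on the right are absorbed by the contributions of the atoms at $\xi$ and $1$ to $U_L^+$. This gives $(R_+)$.

The infimum over $s\in\R$ of $e^{s(\xi-\eta)}\|n\xi\|^2+e^{-s\eta}n^2$ equals $c\,\|n\xi\|^{2\eta/\xi}n^{2(\xi-\eta)/\xi}$, where $c>0$ depends only on $\xi$ and $\eta$. So \eqref{three} is equivalent to \eqref{dioph}.

By the Borel--Cantelli lemma, almost every $\xi$ satisfies $\inf_nn^{\mu}\|n\xi\|>0$ for all $\mu>1$. For such $\xi$, condition \eqref{dioph} holds whenever $(\xi-\eta)/\eta>1$, that is, $\eta<\xi/2$. On the other hand, by Dirichlet's theorem there are $n_k\to\infty$ with $\|n_k\xi\|<1/n_k$. If $\eta>\xi/2$, then \eqref{dioph} forces $\|n_k\eta\|\to0$. For fixed $\xi$, the set of such $\eta$ has measure zero by the Riemann--Lebesgue lemma.\quad$\Box$\\

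\textbf{Proof of Proposition \ref{pr_log}.} We have
\[
U_{L_0}(s,t)=2\cosh3s\,(1-\cos3t)+4\cosh2s\,(1-\cos2t)-2\cosh s\,(1-\cos t)\geqslant\cosh s\cdot U_{L_0}(0,t)
\]
and $U_{L_0}(0,t)=8\sin^2t\,(1+\cos t)\geqslant0$. So $\rho(L_0)=0$. Moreover, for $|t|\leqslant1$,
\[
U_{L_0}(0,t)\geqslant8t^2,\qquad U_{L_0}(0,\pi+t)\leqslant4t^4.
\]
Suppose that $\tau\geqslant16$ and the triplet $(0,\sigma^2,\tau L_0)$ defines a characteristic function $f$. Then $|f(t)|^2=\exp\{-\sigma^2t^2-2\tau U_{L_0}(0,t)\}$. We apply Lemma~\ref{lm_wiener} with $t_0=\pi$ and $\delta=1$, keeping only $|t|\leqslant\tau^{-1/4}$ on the left. Since $(\pi+1/2)^2<14$, we get
\[
2\tau^{-1/4}e^{-14\sigma^2-8}\leqslant2\int_\R e^{-16\tau t^2}dt\leqslant\tau^{-1/2}.
\]
Hence $\sigma^2\geqslant\frac1{56}\ln\tau-1$.\quad$\Box$\\

\textbf{Proof of Theorem \ref{th_sharp}.} We first construct one block with a wide second peak. For $\e\in(0,1)$ choose an even $d$ with $(1+\e/2)^{d-1}\geqslant4/\e$, and put
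\[
P(y):=y(1-y^d)^2+(2+\e)y^d+\e(y^{2d}+y^{3d}),\qquad v(s,t):=P(e^s)-\Rea P(e^{s+it}).
\]
Write $r=e^s$ and $\theta=d\cdot t$. Since $|1-r^de^{i\theta}|^2=(1-r^d)^2+2r^d(1-\cos\theta)$,
\[
v(s,t)\geqslant(2+\e-2r)\,r^d(1-\cos\theta)+\e\bigl(r^{2d}(1-\cos2\theta)+r^{3d}(1-\cos3\theta)\bigr).
\]
For $r\leqslant1+\e/2$ this is non-negative. For $r>1+\e/2$ we use $1-\cos\theta\leqslant2(1-\cos2\theta)+2(1-\cos3\theta)$. It shows that the last term is at least $\frac\e2r^{2d}(1-\cos\theta)\geqslant2r^{d+1}(1-\cos\theta)$. Thus $v\geqslant0$ everywhere. A direct computation gives
\begin{equation}\label{block}
v(0,0)=v(0,\pi)=0,\qquad\partial_t^2v(0,0)=(4+14\e)d^2,\qquad\partial_t^2v(0,\pi)=14\e d^2.
\end{equation}

For $k\in\N$ let $t_k:=2^k\pi$ and $\e_k:=\exp\{-2k(t_k+1)^2-42\}$. Let $d_k$, $v_k$ and $P_k(y)=\sum_{n\geqslant1}p_{k,n}y^n$ correspond to $\e=\e_k$. We construct step functions $L_k$ and numbers $s_k$ inductively, starting from $s_0:=0$.

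Choose $\ell_k=N_k2^{-k}\geqslant1$, with $N_k$ odd, greater than twice every point of the spectra of $L_1,\ldots,L_{k-1}$. Put $D_k:=\ell_k^2d_k^2$. By \eqref{block}, there is $\delta_k\in(0,1]$ such that
\begin{equation}\label{block2}
v_k(0,\ell_kt)\geqslant D_kt^2,\qquad v_k(0,\pi+\ell_kt)\leqslant8\e_kD_kt^2\quad\text{for}\quad|t|\leqslant\delta_k.
\end{equation}
Let $\lambda_k:=e^{\ell_ks_k/2}$, and let $L_k$ have the jumps $\lambda_kp_{k,n}e^{-n\ell_ks_k}$ at the points $n\ell_k$. Then
\[
U_{L_k}(s,t)=\lambda_kv_k\bigl(\ell_k(s-s_k),\ell_kt\bigr)\geqslant0.
\]
As $s_k\to\infty$, the jumps of $L_k$ tend to zero, and $\int x^2e^{s_kx}d|L_j|(x)=o(\lambda_k)$ for $j<k$. So we can fix $s_k\geqslant s_{k-1}+1$ such that
\begin{enumerate}
\item[$(a)$] $\int\bigl(w(x)+e^{s_{k-1}x}\bigr)\,d|L_k|(x)\leqslant2^{-k}$,
\item[$(b)$] $\sum_{j<k}U_{L_j}(s_k,t)\leqslant\e_kD_k\lambda_kt^2$ for all $t\in\R$,
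\item[$(c)$] $r_k:=(\e_kD_k\lambda_k)^{-1/2}\leqslant\delta_k/2$.
\end{enumerate}
Put $L:=\sum_kL_k$. By $(a)$, it is admissible, has all exponential moments and satisfies $\int w\,d|L|<\infty$. Also $U_L\geqslant0$, that is, $\rho(L)=0$.

Suppose that $(0,\sigma^2,L)$ defines a characteristic function, and take $k\geqslant\max\{\sigma^2,1\}$. The function $K_L$ is entire. So, by Theorem~\ref{th_analytic} and \eqref{tilt}, there is a characteristic function $\varphi$ with
\[
|\varphi(t)|^2=\exp\{-\sigma^2t^2-2U_L(s_k,t)\}.
\]
By \eqref{block2}, $|\varphi(t)|^2\leqslant e^{-2D_k\lambda_kt^2}$ for $|t|\leqslant\delta_k$. Next, $\ell_jt_k\in2\pi\Z$ for $j<k$, while $\ell_kt_k$ is an odd multiple of $\pi$. By $(a)$, the blocks with $j>k$ contribute at most $1$ to $U_L(s_k,\cdot)$. Hence \eqref{block2}, $(b)$ and $(c)$ give
\[
U_L(s_k,t_k+t)\leqslant9\e_kD_k\lambda_kt^2+1\leqslant10\quad\text{for}\quad|t|\leqslant r_k.
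\]
Lemma~\ref{lm_wiener} with $t_0=t_k$ and $\delta=\delta_k$ now yields
\[
\frac{2e}{\sqrt{D_k\lambda_k}}=2r_k\,e^{-k(t_k+1)^2-20}\leqslant2\int_\R e^{-2D_k\lambda_kt^2}dt=\frac{\sqrt{2\pi}}{\sqrt{D_k\lambda_k}},
\]
which is false. Thus $L$ is not realizable.\quad$\Box$

\end{document}
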